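\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\half}{\case{1}{2}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\tg}{\tilde g}
\newcommand{\tP}{\tilde P}
\newcommand{\tT}{\tilde T}
\newcommand{\tk}{\tilde\kappa}

\begin{document}

\title[Conformally reducible $p+q$ spacetimes]
{Conformally reducible $p+q$ spacetimes and the uniqueness of their reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All reducible metrics in a smooth conformal class are determined locally, for every
dimension $n\ge3$, every signature and every splitting $n=p+q$. Two reductions either
come from a triple warped product or are parallel for a common tractor connection, and the
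set of all reductions is a finite union of open subsets of Grassmannians. The conformal
algebra follows in each case. In four dimensions we obtain a division of the conformally
reducible 1+3 spacetimes that does not depend on the reducible metric chosen, and we
identify those which are also conformally reducible 2+2.
\end{abstract}

\pacs{02.40.Ky, 04.20.Jb}

\section{Introduction}

Carot, Keane and Tupper \cite{CKT} classified the conformally reducible 1+3 spacetimes by
means of the conformal algebra of the reducible metric, following the treatment of the 2+2
case in \cite{CT}. The conformal Killing vectors (CKVs) of 1+3 metrics had been analysed in
\cite{CoT,TNA,CH,RVC}, and those of $1+(n-1)$ metrics in \cite{AT}. Such a classification
starts from a chosen reducible metric, and one conformal class may contain many. A spacetime
can therefore occur under several headings. For instance, section 5 of \cite{CKT} notes that
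some 1+3 entries may be 2+2 spacetimes written in other coordinates. Here we find all the
reducible metrics in a conformal class, with no restriction on the signature or on the
dimensions of the factors.

The closest earlier results concern definite metrics. Tashiro \cite{Tashiro} studied
conformal maps between Riemannian products, and showed that the two product structures
commute when both metrics are complete and the map is not a homothety. Moroianu
\cite{Moroianu} proved that two non-homothetic, conformally related reducible metrics on a
compact manifold come from a triple warped product, up to a finite cover. Angulo, Faraco,
Guijarro and Salo \cite{AFGS} described the Riemannian reductions of type $1+(n-1)$, known as
limiting Carleman weights, in dimensions three and four and in the conformally flat case.
Our results need no definiteness, completeness, analyticity or field equation.

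Let $M$ be a smooth manifold of dimension $n\ge3$ with a conformal class of any signature.
A {\em reduction} is a metric $g$ in the class together with a parallel self-adjoint field
of endomorphisms $P\ne\pm1$ with $P^2=1$. We write $T_1,T_2$ for the eigenbundles of $P$ with
eigenvalues $+1,-1$. Locally $g=g_1+g_2$ on a product $M_1\times M_2$ \cite{Wu}, and the
{\em type} of the reduction is $\dim M_1+\dim M_2$. We do not distinguish $(g,P)$ from
$(\lambda g,\pm P)$, with $\lambda$ a positive constant. A reduction {\em at} a point $o$ is
a germ at $o$. Two reductions $(g,P)$ and $(\tg,\tP)$ {\em cross} at a point if none of the
four pairings $g(T_i,\tT_j)$ vanishes there. Otherwise they are {\em nested} there.

Throughout, $\tg=e^{2\omega}g$ and $\theta=d\omega$. A {\em M\"obius structure} $Q$ assigns
to each metric in the class a symmetric tensor $Q^g$ which changes like the Schouten tensor:
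\be
Q^{\tg}=Q^g+B,\qquad B=-\nabla\theta+\theta\otimes\theta-\half g(\theta,\theta)\,g.
\label{law}
\ee
It may be prescribed freely for one metric. We call $Q$ {\em adapted} to $(g,P)$ if
\be
Q^g=\half\kappa\,(g_1-g_2),\qquad\kappa=\mathrm{constant}.
\label{adapted}
\ee
Let $\mathbb{T}=\mathbb{R}\oplus T_oM\oplus\mathbb{R}$, with elements $(\sigma,\mu,\rho)$ and
quadratic form $2\sigma\rho+g(\mu,\mu)$. A subspace $S\subset\mathbb{T}$ is
{\em admissible} if $2\le\dim S\le n$, $\sigma$ does not vanish identically on $S$, and
$S^0=S\cap\{\sigma=0\}$ is non-degenerate. The main result is the following.

\begin{thm}\label{main}
\begin{enumerate}
\item Two distinct reductions on a connected open set $U$ are either nested everywhere or
cross on a dense open subset. In the first case, after relabelling the factors, locally
\be
g=g_1+g_0+e^{-2\omega}\tg_1\quad\mbox{on}\quad M_1\times M_0\times\tilde M_1,
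\label{triple}
\ee
where $g_0$ is a metric and $\omega$ a function on $M_0$. In the second case exactly one
M\"obius structure on $U$ is adapted to both.
\item Put two reductions at $o$ in the same class if they are joined by a chain of crossing
reductions. There are at most $2n-3$ classes. For each class one M\"obius structure is
adapted to all the members, and it is unique if there is more than one member.
\item Let $Q$ be adapted to some reduction at $o$. There are mutually orthogonal subspaces
$N_1,\dots,N_k\subset\mathbb{T}$, $0\le k\le n$, such that the reductions at $o$ to which $Q$
is adapted correspond bijectively to the pairs $\{S,S^\perp\}$ for which $S$ is admissible and
\be
N_a\subset S\quad\mbox{or}\quad N_a\subset S^\perp\qquad\mbox{for each }a.
\label{grass}
\ee
\end{enumerate}
\end{thm}

Once $\dim S$ and the alternatives in (\ref{grass}) are fixed, $S$ ranges over a
Zariski-open subset of a Grassmannian. Thus finitely many such sets parametrize all the
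reducible metrics in the conformal class.

A reduction of type $1+(n-1)$ is equivalent to a non-null, hypersurface orthogonal CKV
$\vec X$, taken up to a constant factor \cite{RVC,CKT}. Indeed such a vector is parallel for
$g/|g(\vec X,\vec X)|$. We call it a {\em reducing vector}. For this type the description is
explicit.

\begin{thm}\label{families}
Suppose that no neighbourhood of $o$ is conformally flat. The reducing vectors at $o$ fall
into at most $n-1$ families, and vectors from different families are orthogonal and commute.
A family either has one member or consists of all the vectors
\be
F\nabla G-G\nabla F,\qquad F,G\in E,
\label{wronsk}
\ee
that are non-null at $o$. Here $E$ is a space of functions, $3\le\dim E\le n-1$, with a
canonical symmetric bilinear form. Let $d$ be the dimension of its radical. Near each point
of a dense open subset of a neighbourhood of $o$, the metric is conformal to $g_1+g_2$ as
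follows.
\begin{itemize}
\item[(a)] If $d=0$, then $g_1$ has constant curvature $\kappa\ne0$ and dimension
$\dim E-1$, and $E$ consists of the functions on $M_1$ with $\nabla dF=-\kappa Fg_1$.
\item[(b)] If $d\ge1$, then $g_1=\sum_{i=1}^r\pm dx_i^2$ and
$E=\spn(1,u_1,\dots,u_{d-1},x_1,\dots,x_r)$, where the $u_j$ are functions on $M_2$ with
parallel, null, mutually orthogonal gradients.
\end{itemize}
In Lorentzian signature $d\le2$, and when $d=2$ the form (b) holds at $o$ itself.
\end{thm}

The class of a reduction also governs its conformal algebra. We write
$\mathcal{L}_{\vec Y}g=2\phi g$ for a CKV, $\mathcal{C}$ for the algebra of germs of CKVs at
$o$, and $\mathcal{G}(g_i)$ for the Killing algebra of a factor.

\begin{thm}\label{algebra}
Let $g=g_1+g_2$ be a reduction at $o$.
\begin{enumerate}
\item If it crosses no reduction of its own type, every CKV is a sum $\vec Y_1+\vec Y_2$ of
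homothetic vectors of the factors with the same homothetic constant.
\item Suppose that it crosses some reduction, and let $\kappa$ be the constant
(\ref{adapted}) of its class. Let $E_1$ be the space of functions on $M_1$ with
$\nabla dF=-\kappa Fg_1$, and $E_2$ the space of functions on $M_2$ with
$\nabla dG=\kappa Gg_2$. If $\kappa\ne0$, then as a vector space
\[
\mathcal{C}=\mathcal{G}(g_1)\oplus\mathcal{G}(g_2)\oplus(E_1\otimes E_2),
\]
where $F\otimes G$ stands for $F\nabla G-G\nabla F$. If $\kappa=0$, the CKVs are the vectors
\be
\fl\vec Y=\vec Y_1+\vec Y_2+(\phi_2\nabla s_1-s_1\nabla\phi_2)
+(\phi_1\nabla s_2-s_2\nabla\phi_1)+\sum_j(F_j\nabla G_j-G_j\nabla F_j).
\label{special}
\ee
Here $F_j\in E_1$, $G_j\in E_2$, $\phi_i\in E_i$, $\phi_i(o)=0$, and the function $s_i$ and
vector $\vec Y_i$ on $M_i$ satisfy $\nabla ds_i=g_i$ and
$\mathcal{L}_{\vec Y_i}g_i=2(c+\phi_i)g_i$ for one constant $c$. If $s_1$ does not exist then
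$\phi_2=0$, and if $s_2$ does not exist then $\phi_1=0$.
\end{enumerate}
\end{thm}

Formulas of this kind are known when one factor is a line \cite{CKT,TNA,AT}, and related
Riemannian results are in \cite{TM}. Theorem \ref{algebra} shows that the separation constant
in them is the invariant $\kappa$ of Theorem \ref{main}. For spacetimes we obtain the
following.

\begin{thm}\label{four}
Let $M$ be a four-dimensional spacetime in which no neighbourhood of $o$ is conformally flat.
\begin{enumerate}
\item There is at most one 2+2 reduction at $o$. If there is one, the reducing vectors are
precisely the Killing vectors of its two factors that are non-null at $o$.
\item A 1+3 metric $\epsilon_0d\eta^2+h$ is conformally reducible 2+2 at $o$ if and only if
$h=\epsilon_1du^2+L^2(u)\gamma$ near $o$, with $\gamma$ a 2-metric and
$\epsilon_0,\epsilon_1=\pm1$.
\item If there is a 1+3 reduction at $o$, exactly one of the following holds.
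\begin{itemize}
\item[$(A_k)$] There are exactly $k$ of them, where $k=1,2$ or $3$. The metric is conformal to
\be
\sum_{a=1}^k\epsilon_aL_a^2(z)\,d\eta_a^2+\gamma_{AB}(z)\,dz^Adz^B,\qquad\epsilon_a=\pm1,
\label{multi}
\ee
with reducing vectors $\partial_{\eta_a}$. Every CKV is homothetic for each of the $k$
reducible metrics.
\item[$(B)$] There are infinitely many. Near each point of a dense open subset of a
neighbourhood of $o$, the metric is conformal to a 2+2 product with a factor of constant
curvature.
\item[$(C_1)$] The metric is conformal to
\be
ds^2=d\eta^2+dx^2-2\,du\,dv-2H(u,x)\,du^2
\label{pp}
\ee
with $H_{,xxx}\not\equiv0$. The reducing vectors are
\be
(a+bu)\,\partial_\eta+(b\eta+c)\,\partial_v,\qquad a+bu\ne0\mbox{ at }o.
\label{fam1}
\ee
\item[$(C_2)$] The metric is conformal to (\ref{pp}) with $H=\half A(u)x^2$,
$A\not\equiv0$. The reducing vectors are (\ref{fam1}) and
\be
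f\partial_x+(f_{,u}x+c)\,\partial_v,\qquad f_{,uu}+Af=0,\quad f=f(u)\ne0\mbox{ at }o.
\label{fam2}
\ee
\end{itemize}
\end{enumerate}
\end{thm}

Several tools are taken from elsewhere. We use the tractor connection of \cite{BEG} with the
Schouten tensor replaced by $Q$, as in the M\"obius geometry of \cite{BC}. Lemma \ref{corr} is
modelled on the relation between decomposable conformal holonomy and products of Einstein
metrics \cite{Leitner,Armstrong}. The constant $\kappa$ plays a role like that of $K$ in
Kruchkovich's $V(K)$ spaces \cite{Kruchkovich}, and the division into crossing and nested
splittings is familiar from combinatorics \cite{CE}. The new step is that any two crossing
reductions single out a connection, and that this connection serves their whole class.

Section \ref{sec:tractor} introduces the connection. Section \ref{sec:two} treats two
reductions, and section \ref{sec:all} completes the proof of Theorem \ref{main}. Theorems
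\ref{families}, \ref{algebra} and \ref{four} are proved in sections \ref{sec:line},
\ref{sec:algebra} and \ref{sec:four}. Examples are given in section \ref{sec:discussion}.

\section{Reductions and parallel tractor subbundles}
\label{sec:tractor}

We put $(v\wedge w)z=g(w,z)v-g(v,z)w$ and $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$.
Indices are moved with the metric in use. Recall that
\be
\tilde\nabla_yz=\nabla_yz+\theta(y)z+\theta(z)y-g(y,z)\theta.
\label{lc}
\ee
A {\em tractor} is represented in the metric $g$ by a triple $(\sigma,\mu,\rho)$, and in the
metric $\tg$ by
\be
\left(e^\omega\sigma,\ e^{-\omega}(\mu+\sigma\theta),\
e^{-\omega}(\rho-\theta(\mu)-\half g(\theta,\theta)\sigma)\right).
\label{change}
\ee
The inner product $\langle\,,\rangle$ with quadratic form $2\sigma\rho+g(\mu,\mu)$ is
independent of $g$, and the tractors at $o$ form the space $\mathbb{T}$. A M\"obius structure
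defines a connection preserving $\langle\,,\rangle$,
\be
D_v(\sigma,\mu,\rho)=\left(v(\sigma)-g(v,\mu),\ \nabla_v\mu+\sigma Qv+\rho v,\
v(\rho)-Q(v,\mu)\right).
\label{conn}
\ee
It too is independent of $g$, since the verification in \cite{BEG} uses only (\ref{law}). Its
curvature is
\ba
\Omega(v,w)(\sigma,\mu,\rho)=\left(0,\ W(v,w)\mu+\sigma C(v,w),\ -g(C(v,w),\mu)\right),
\label{curv}\\
W(v,w)=R(v,w)-Qv\wedge w-v\wedge Qw,\nonumber\\
C(v,w)=(\nabla_vQ)w-(\nabla_wQ)v.\nonumber
\ea
The tensor $W$ has the algebraic symmetries of a curvature tensor. It is the Weyl tensor only
when $Q$ is the Schouten tensor. From (\ref{change}),
\be
\tilde W=W,\qquad e^{2\omega}\tilde C(v,w)=C(v,w)-W(v,w)\theta.
\label{cotton}
\ee

Let $(g,P)$ be a reduction and let $Q^g=\half\kappa P$, where for the moment $\kappa$ may be
a function. Then
\be
W(T_1,T_2)=0,\qquad C(v,w)=\half\left(d\kappa(v)Pw-d\kappa(w)Pv\right).
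\label{mixed}
\ee
For $v,w\in T_1$ we have $W(v,w)=R(v,w)-\kappa\,v\wedge w\in\Lambda^2T_1$, and the same holds
for $T_2$ with $-\kappa$ in place of $\kappa$. Now let $\kappa$ be constant, so that $C=0$. Put
\[
\fl\iota v=(0,v,0),\qquad\nu_1=(1,0,\half\kappa),\qquad\nu_2=(1,0,-\half\kappa),\qquad
S_i=\iota T_i\oplus\mathbb{R}\nu_i.
\]
Then $S_2=S_1^\perp$ and both are admissible. They are parallel, because for a section $v$
of $T_i$
\be
D_y\iota v=\iota\nabla_yv-g(y,v)\nu_i,\qquad D_y\nu_i=\pm\kappa\,\iota y_i,
\label{structure}
\ee
where $y_i$ is the $T_i$ component of $y$.

\begin{lem}\label{corr}
The map $(g,P)\mapsto\{S_1,S_2\}$ is a bijection from the reductions at $o$ to which $Q$ is
adapted onto the pairs $\{S,S^\perp\}$ of germs of $D$-parallel subbundles with $S$ admissible
at $o$.
\end{lem}

\begin{proof}
Let $S$ be parallel and admissible at $o$, hence near $o$. Let $\nu$ be the section of $S$
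orthogonal to $S^0$ with $\sigma=1$, and let $\mu_0$ be its middle component. In a frame of
$S$ formed by $\nu$ and an orthonormal frame of $S^0$, the trace of the connection form is
$-g(\mu_0,\cdot)$. By (\ref{curv}), $\Omega$ maps $S$ into $S^0$ and is skew on $S^0$, so its
trace on $S$ is zero. Therefore $g(\mu_0,\cdot)$ is closed. By (\ref{change}) there is a
metric, unique up to a constant factor, in which $\mu_0=0$.

In this metric $\nu=(1,0,\half\kappa)$ for some function $\kappa$. Orthogonality to $\nu$
gives $S^0=\iota T_1$ for a non-degenerate subbundle $T_1$. The condition $D\iota v\in S$ for
$v\in T_1$ says that $T_1$ is parallel and that $Q=\half\kappa$ on $T_1$. The condition
$D\nu\in S$ then says that $\kappa$ is constant and that $Q=-\half\kappa$ on $T_1^\perp$. This
construction inverts the given map.
\end{proof}

\section{$M$ admits two reductions}
\label{sec:two}

Let $(g,P)$ and $(\tg,\tP)$ be reductions on a connected open set $U$.

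\subsection{The nested case.}
\label{sec:nested}

Suppose that they are nested at every point. Then $P$ and $\tP$ commute, so the intersections
$T_i\cap\tT_j$ have constant dimension. Hence one pairing vanishes throughout $U$, say
$g(T_1,\tT_1)$. Differentiating $g(v,z)=0$ for $v\in T_1$, $z\in\tT_1$ and using (\ref{lc})
gives
\[
\theta(v)g(y,z)=\theta(z)g(y,v)\qquad\mbox{for all }y.
\]
So $\theta$ vanishes on $T_1\oplus\tT_1$, and
\be
\nabla_vz=\tilde\nabla_vz,\qquad\nabla_zv=\tilde\nabla_zv.
\label{same}
\ee
Thus $\omega$ and $\tT_1$ descend to $M_2$, where $\tT_1$ is parallel for $e^{2\omega}g_2$.
Splitting this metric gives (\ref{triple}). If $\tT_1=T_2$ then $\theta=0$, so $P$ determines
$g$ up to a constant factor.

\subsection{Crossing at a point.}

Apply (\ref{cotton}) to the M\"obius structure with $Q^g=0$, $Q^{\tg}=B$. This gives
$\tilde R(v,w)=R(v,w)+Bv\wedge w+v\wedge Bw$. Now $R(T_1,T_2)=0$ and $\tilde R$ preserves
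$\tT_1$, so
\be
B(v,y)g(w,z)+B(w,z)g(v,y)=B(v,z)g(w,y)+B(w,y)g(v,z)
\label{star}
\ee
for all $v\in T_1$, $w\in T_2$, $y\in\tT_1$, $z\in\tT_2$. This condition is symmetric in the
two reductions.

\begin{lem}\label{linear}
Let $P$ and $\tP$ cross at a point, and exclude the case where $n=4$ and both have type 2+2.
The symmetric solutions $B$ of (\ref{star}) at that point are the linear combinations of $P$
and $\tP$.
\end{lem}

\begin{proof}
Substitution shows that $P$ is a solution, and by symmetry so is $\tP$. They are linearly
independent. In this proof and the next, $v=v_1+v_2$ denotes the decomposition along
$\tT_1\oplus\tT_2$.

{\em (a) One reduction, say $\tP$, has both factors of dimension at least two.}
Call $(v,w)\in T_1\times T_2$ generic if $v$ and $w$ are non-null and $v_1,w_1,v_2,w_2$ are
linearly independent. The projections of $T_1$ and $T_2$ to $\tT_j$ are both non-zero and
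together span $\tT_j$. So the generic pairs form a non-empty Zariski-open set. Equation
(\ref{star}) reads
\[
(Bv)_1\otimes w_2+v_1\otimes(Bw)_2=w_1\otimes(Bv)_2+(Bw)_1\otimes v_2 .
\]
For a generic pair, reducing either tensor factor modulo $\spn(v_j,w_j)$ shows that $(Bv)_j$
and $(Bw)_j$ lie in that span. Comparing the four coefficients then gives
\[
Bv=\alpha v+\beta\tP v+cw,\qquad Bw=-\alpha w+\beta\tP w+c'v,
\]
with coefficients depending continuously on the pair. Since $B$ is symmetric,
$c\,g(w,w)=c'g(v,v)$, so $c$ and $c'$ vanish together.

Suppose that $c\ne0$ for some generic pair. Varying $w$ shows that
$T_2\subset\spn(v,\tP v,Bv)$, and since $v\notin T_2$ we have $\dim T_2\le2$. Likewise
$\dim T_1\le2$. This is the excluded case. Hence $c=c'=0$. Now $\alpha$ and $\beta$ are
determined by $v$ alone and also by $w$ alone. They are therefore constant, and
$B=\alpha P+\beta\tP$.

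{\em (b) $T_1=\mathbb{R}e$ and $\tT_1=\mathbb{R}\tilde e$ are lines.}
Crossing means that $e,\tilde e$ are independent and $g(e,\tilde e)\ne0$. With $v=e$ and
$y=\tilde e$, equation (\ref{star}) holds trivially for $z=\tilde e$, hence for all $z$. For
$w,z\perp e$ it becomes
\[
g(e,\tilde e)B(w,z)=B(e,z)g(w,\tilde e)-B(e,\tilde e)g(w,z).
\]
So $B$ is determined by $Be$. Symmetry in $w,z$ forces $Be\in\spn(e,\tilde e)$, and the space
of solutions has dimension at most two.
\end{proof}

\begin{lem}\label{local}
Near a crossing point exactly one M\"obius structure is adapted to both reductions.
\end{lem}

\begin{proof}
The difference of two such structures is a multiple of both $P$ and $\tP$, so it is zero.

Consider first the excluded case. For a product of surfaces with curvatures $K_1,K_2$, the
Weyl tensor acts on $\Lambda^2T_1\oplus\Lambda^2T_2$ as $(K_1+K_2)/3$, and on $T_1\wedge T_2$
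as $-(K_1+K_2)/6$. Where it is non-zero it determines $\{T_1,T_2\}$, since the simple
bivectors in the first eigenspace lie in $\Lambda^2T_1$ or $\Lambda^2T_2$. It therefore
vanishes on the crossing set. There $K_1=-K_2$ is locally constant and the Schouten tensor
is $\half K_1P$. The same holds for $\tP$, so the Schouten tensor is adapted to both.

In the other cases, Lemma \ref{linear} gives a M\"obius structure with $Q^g=\half\kappa P$ and
$Q^{\tg}=\half\tk\tP$ for smooth functions $\kappa,\tk$. Put $a=d\kappa$ and
$b=e^{2\omega}d\tk$. By (\ref{cotton}) and (\ref{mixed}),
\be
a(v)Pw-a(w)Pv=b(v)\tP w-b(w)\tP v
\label{ab}
\ee
for $(v,w)\in T_1\times T_2$, and also for $(v,w)\in\tT_1\times\tT_2$. In case (a), the
coefficients of $w_1,w_2,v_1,v_2$ for a generic pair give $a(v)=b(v)=a(w)=b(w)=0$.

In case (b) take $v=e$. Since $n\ge3$, the vectors $e_2,w_2$ are independent for generic
$w\perp e$. The $\tT_2$ component of (\ref{ab}) gives $b=a\circ P$, and the $\tT_1$ component
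then gives $a(e)w_1+a(w)e_1=0$. By symmetry $b=a\circ\tP$ as well. So $a$ vanishes on the
image of $P-\tP$, which is $\spn(e,\tilde e)$. As $e_1\ne0$, it follows that $a(w)=0$.

In both cases $a=b=0$, so $\kappa$ and $\tk$ are constant.
\end{proof}

\subsection{Continuation across the nested points.}

Let the reductions cross at $x_0\in U$, with constants $\kappa,\tk$ given by Lemma
\ref{local}. We must show that the tensor
\[
\Delta=B+\half\kappa\,g(P\cdot,\cdot)-\half\tk\,\tg(\tP\cdot,\cdot)
\]
vanishes on all of $U$. Let $Z$ be the component containing $x_0$ of the interior of its zero
set. Define $D$ on $U$ by $Q^g=\half\kappa P$. Define $\tilde\iota$, $\tilde\nu_j$ and
$\tilde S_j$ on $U$ from $\tg$, $\tP$ and $\tk$. The equations (\ref{structure}) for
$\tilde S_j$ hold on $Z$, and hence to infinite order at each point of its closure.

Let $x$ be the end point of a path from $x_0$ which lies in $Z$, except possibly for $x$
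itself. We claim that {\em each pairing $g(T_i,\tT_j)$ has a non-zero 2-jet at $x$.} Suppose
that one has zero 2-jet. Take sections $v$ of $T_i$ and $z$ of $\tT_j$ that are non-zero at
$x$. They are independent there, because $T_i$ is non-degenerate and orthogonal to $\tT_j$.
We have $\langle\iota v,\tilde\iota z\rangle=e^\omega g(v,z)$, and by (\ref{structure})
\[
\fl y\langle\iota v,\tilde\iota z\rangle
=\langle\iota\nabla_yv,\tilde\iota z\rangle+\langle\iota v,\tilde\iota\tilde\nabla_yz\rangle
-g(y,v)\langle\nu_i,\tilde\iota z\rangle-\tg(y,z)\langle\iota v,\tilde\nu_j\rangle
\]
to infinite order at $x$. So $\langle\nu_i,\tilde\iota z\rangle$ and
$\langle\iota v,\tilde\nu_j\rangle$ have zero 1-jets at $x$. Differentiating the first of
these gives $\langle\nu_i,\tilde\nu_j\rangle=0$ at $x$. Thus $S_i\perp\tilde S_j$ at $x$.
Parallel transport along the path gives $S_i\perp\tilde S_j$ at $x_0$, and so
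$T_i\perp\tT_j$ there. This contradiction proves the claim.

For each of the four pairs $i,j$ choose a function $g(v,z)$ with non-zero 2-jet at $x$, and
let $\delta$ be their product. The reductions cross wherever $\delta\ne0$, and $\delta$ has
some finite order $m\ge0$ at $x$. On a small coordinate ball about $x$ we therefore have
$\partial_y^m\delta\ne0$ for all constant vectors $y$ in an open double cone. Along any
segment in the ball with such a direction, $\delta$ has finitely many zeros, each of finite
order. In particular the set $\delta\ne0$ is dense in the ball.

The constants of Lemma \ref{local} do not change between successive zeros on the segment.
Suppose that they jump by $(j_1,j_2)\ne(0,0)$ at a zero. Then
$j_1g(P\cdot,\cdot)-j_2\tg(\tP\cdot,\cdot)$ vanishes there to infinite order along the
segment. On the four chosen pairs $v,z$ this tensor equals
$(\pm j_1\pm j_2e^{2\omega})g(v,z)$, and all combinations of signs occur. For some pair the
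bracket is non-zero. Then $\delta$ vanishes to infinite order along the segment, which is
impossible. So the constants do not jump.

Any two points with $\delta\ne0$ close enough to $x$ are joined by two such segments, meeting
at a point with $\delta\ne0$. Some of these points lie in $Z$. Hence $\Delta=0$ on a dense
subset of a neighbourhood of $x$, and so $x\in Z$. No path from $x_0$ can therefore leave
$Z$, that is, $Z=U$. The claim now applies at every point of $U$, and shows that the crossing
set is dense. This proves Theorem \ref{main}(i). It also shows that crossing is a
well-defined relation between germs at $o$.

\section{The set of all reductions}
\label{sec:all}

\subsection{Crossing classes.}

\begin{lem}\label{transitive}
If $P$ crosses both $\tP$ and $P'$, the M\"obius structure $Q$ adapted to $P,\tP$ equals the
M\"obius structure $Q'$ adapted to $P,P'$.
\end{lem}

\begin{proof}
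We may assume that $\tP$ and $P'$ are different reductions. Write $Q^g=\half\kappa P$ and
$Q'^g=\half\kappa'P$, and suppose that $\kappa\ne\kappa'$. The corresponding curvature
tensors satisfy
\be
\fl W(v,w)-W'(v,w)=\half(\kappa'-\kappa)(Pv\wedge w+v\wedge Pw),\quad
W(\tT_1,\tT_2)=W'(T_1',T_2')=0.
\label{diff}
\ee
Work at a point where $P$ crosses both $\tP$ and $P'$. If $\tP$ and $P'$ cross, choose the
point so that they cross there too. This is possible by density.

{\em (a) $\tP$ and $P'$ are nested.} We may take $\tT_1\perp T_1'$. Then
$T_0=\tT_2\cap T_2'$ is non-zero and non-degenerate. By (\ref{diff}) and the pair symmetry of
$W'$, the tensor $B=P$ satisfies (\ref{star}) for $v\in\tT_1$, $w\in\tT_2$, $y\in T_1'$,
$z\in T_2'$. Taking $w=z\in T_0$ non-null gives $B(v,y)=0$. Taking $w=y$ non-null gives
$B(v,z)=\lambda g(v,z)$, with $\lambda$ independent of $v$ and $z$. So $\tT_1$ lies in an
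eigenspace of $P$, contrary to crossing.

{\em (b) $\tP$ and $P'$ cross.} Let $Q''$ be adapted to both. The tensors $Q-Q'$, $Q'-Q''$
and $Q''-Q$ are multiples of $P$, $P'$ and $\tP$, and the first is non-zero. Their sum is
zero, so $P'=\lambda P+\mu\tP$ with $\lambda\mu\ne0$. Squaring gives $P\tP+\tP P=2c$ for a
number $c$ with $\lambda^2+\mu^2+2c\lambda\mu=1$.

Regard $W$ as a linear map on skew endomorphisms $A$. It vanishes on $T_1\wedge T_2$ and
$\tT_1\wedge\tT_2$, so $W(PAP)=W(\tP A\tP)=W(A)$. Conjugating $PA\tP+\tP AP$ by $P$ and by
$\tP$, and averaging, we find
\[
W(PA\tP+\tP AP)=\half W(A\tP P+P\tP A+\tP PA+AP\tP)=2c\,W(A).
\]
Hence $W(P'AP')=W(A)$, which means that $W(T_1',T_2')=0$. By (\ref{diff}),
$Pv\wedge w+v\wedge Pw=0$ for all $v\in T_1'$, $w\in T_2'$. We may assume that
$\dim T_2'\ge2$. Then $v\wedge Pv\wedge w=0$ for all $w\in T_2'$ shows that every $v\in T_1'$
is an eigenvector of $P$. So $T_1'$ lies in an eigenspace of $P$, again contrary to crossing.
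\end{proof}

By Lemma \ref{transitive}, a class with more than one member has a unique adapted M\"obius
structure. For a class with one member we may take $Q^g=0$.

Now choose representatives of finitely many different classes. They are pairwise nested, so
they commute, and they have $m\le n$ joint eigenspaces. Each representative divides these
eigenspaces into two non-empty sets. Take the set which omits one fixed eigenspace. The sets
so obtained are distinct non-empty subsets of a set with $m-1$ elements, and any two are
disjoint or comparable by inclusion. There are at most $2(m-1)-1\le2n-3$ such subsets. This
proves Theorem \ref{main}(ii).

\subsection{The subspaces $N_a$.}

Fix $Q$, and let $\Pi$ be a finite non-empty set of reductions at $o$ to which it is adapted.
Fix the sign of each $P\in\Pi$. For $x$ near $o$, let $\mathcal{A}_x$ be the span of the
endomorphisms $W(v,w)$ at $x$. In the metric of any $P\in\Pi$ we have $C=0$. So
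$W(v,w)\mapsto\Omega(v,w)$ extends to a linear map $A\mapsto\hat A$ on $\mathcal{A}_x$, and
the image of $\hat A$ is $\iota$ of the image of $A$.

By (\ref{mixed}), each $P\in\Pi$ commutes with the elements of $\mathcal{A}_x$, and
$PW(v,w)=W(Pv,w)$ lies in $\mathcal{A}_x$. Left multiplications by the elements of $\Pi$ are
thus involutions of $\mathcal{A}_x$. They commute, since $P'(PA)=PAP'=PP'A$. Let
$\mathcal{A}_{x,\chi}$ be their joint eigenspaces, labelled by the maps
$\chi:\Pi\to\{\pm1\}$.

Take the images of all $\hat A$ with $A\in\mathcal{A}_{x,\chi}$, and transport them to $o$
along all paths in a connected neighbourhood of $o$. Let $N_\chi\subset\mathbb{T}$ be their
span. It decreases with the neighbourhood, so it is the same for all sufficiently small ones.
For each $P\in\Pi$, it lies in $S_1$ if $\chi(P)=1$ and in $S_2$ if $\chi(P)=-1$. In
particular the $N_\chi$ are mutually orthogonal.

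A non-zero $N_\chi$ has dimension at least two, because $\hat A$ is skew. It therefore
contains a non-zero tractor with $\sigma=0$. The middle component of this tractor is a joint
eigenvector of $\Pi$ in $T_oM$, with eigenvalues $\chi$. Hence at most $n$ of the $N_\chi$ are
non-zero. Choose $\Pi$ so that their number is maximal, and call them $N_1,\dots,N_k$.

If a further reduction to which $Q$ is adapted is added to $\Pi$, each $N_a$ becomes the sum
of two subspaces, one in $S_1$ and one in $S_2$ for that reduction. By maximality one of the
two is zero. This is (\ref{grass}).

Conversely, let $S$ be admissible and satisfy (\ref{grass}). By the Ambrose--Singer theorem
\cite{AS}, the holonomy algebra of $D$ on a small simply connected neighbourhood is spanned
by the transported curvature operators. It is therefore spanned by skew maps, each with image
in some $N_a$. Such a map either has image in $S$, or has image in $S^\perp$ and annihilates
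$S$. So $S$ is holonomy invariant and extends to a parallel subbundle. Lemma \ref{corr} now
completes the proof of Theorem \ref{main}. \qed

\section{Reductions of type $1+(n-1)$}
\label{sec:line}

Assume that no neighbourhood of $o$ is conformally flat. Two distinct reductions of this type
are nested exactly when their reducing vectors are everywhere orthogonal. Define a
{\em family} to be a maximal set of them connected by crossings among themselves.

\subsection{Different families.}

Let $\vec X_1,\dots,\vec X_k$ belong to different families. They are orthogonal, and by
(\ref{same}) they commute. Choose $g$ so that $\vec X_1$ is parallel. Each $\vec X_a$
preserves the constant $g(\vec X_1,\vec X_1)$ and the vector $\vec X_1$, so it is a Killing
vector of $g$. The forms $g(\vec X_a,\cdot)/g(\vec X_a,\vec X_a)$ are closed, say equal to
$d\eta_a$. Complete the $\eta_a$ to coordinates by functions $z^A$ which are constant along
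all the $\vec X_a$. The metric then takes the form (\ref{multi}). If $k=n$ it is flat, so
$k\le n-1$.

\subsection{A family with more than one member.}

Let $Q$ be the M\"obius structure of the class containing the family, and let $E$ be the
space of germs of $D$-parallel tractors. By (\ref{conn}) a parallel tractor is determined on
any open set by its component $\sigma$. So we may regard $E$ as a space of functions, with the
bilinear form $\langle\,,\rangle$.

For a member $\vec X=\partial_\eta$ of the family, $\Omega$ annihilates $S_1$. So $S_1$ is an
admissible plane in $E$. It is spanned by two solutions $F,G$ of a linear equation
$F_{,\eta\eta}=\pm\kappa F$, and (\ref{wronsk}) is a constant multiple of $\partial_\eta$. By
(\ref{change}) the expression (\ref{wronsk}) is independent of the metric. Different members
give different planes, so $\dim E\ge3$.

Conversely, a plane $\spn(F,G)\subset E$ is admissible exactly when (\ref{wronsk}) is non-null
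at $o$, as one sees by arranging $G(o)=0$. By Lemma \ref{corr} it then gives a reducing
vector. Given two admissible planes, a generic plane in $E$ is admissible and differs from
both, and its vector is not orthogonal at $o$ to either of theirs. Hence all the admissible
planes belong to the family.

Work in the metric of one member, and put $\ell=(0,0,1)$, so that $D_v\ell=\iota v$. If $W$
vanished near $o$, then $Q$ would be the Schouten tensor and the metric would be conformally
flat, since $C=0$. So $W\ne0$ on an open set. There the middle components of $E$ lie in the
kernel of $W$, which has dimension at most $n-2$. If $\dim E\ge n$, then $\ell$ lies in $E$
at each point of this set. So does $D_v\ell=\iota v$ for every $v$, a contradiction. Thus
$\dim E\le n-1$.

{\em (a) $d=0$.} Let $\pi$ be the orthogonal projection onto $E$, which is parallel. At points
near $o$, the space $E$ is admissible exactly where $\langle\pi\ell,\pi\ell\rangle\ne0$.
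Suppose that this function vanishes on an open set. Differentiating twice gives
\[
\langle\pi\iota v,\pi\iota w\rangle=g(v,w)\,\langle\pi\ell,(1,0,0)\rangle .
\]
Since $\iota\vec X\in E$, the choice $v=w=\vec X$ shows that the last factor is 1. Then
$\pi\iota$ is injective and $\dim E\ge n$, which is false. So $E$ is admissible on a dense
open set. There Lemma \ref{corr} gives a reduction with $S_1=E$. Its constant
$\kappa=\langle\nu_1,\nu_1\rangle$ is non-zero because $E$ is non-degenerate. As $\Omega$
annihilates $E$, the metric $g_1$ has constant curvature $\kappa$. The equation for $F$
follows from (\ref{structure}).

{\em (b) $d\ge1$.} Let $I\ne0$ lie in the radical. Its component $\sigma$ is non-zero on a
dense open set, and there we choose the metric in which $\sigma=1$. Since $I$ is parallel and
null, $I=(1,0,0)$ and $Q^g=0$. Every element of $E$ is orthogonal to $I$, so it has $\rho=0$
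and a parallel gradient. The form on $E$ is now the inner product of the gradients.
Diagonalizing it gives the stated basis and splits off the flat factor.

In Lorentzian signature a totally null subspace of $\mathbb{T}$ has dimension at most two, so
$d\le2$. Suppose that $d=2$ and that $\sigma(o)=0$ on the whole radical. Then the radical is
orthogonal to the null tractor $\ell$ at $o$, and hence contains it. This makes $\sigma(o)=0$
on all of $E$, contrary to the existence of an admissible plane. So $I$ can be chosen with
$\sigma(o)\ne0$. Theorem \ref{families} is proved. \qed

\section{Conformal algebras}
\label{sec:algebra}

Let $\vec Y$ be a CKV. Fix a connected neighbourhood of $o$ on which the pull-backs $P_t$ of
$P$ by the flow of $\vec Y$ are defined for small $t$.

\subsection{No crossing reduction of the same type.}

Suppose that $\mathcal{L}_{\vec Y}P\ne0$ at some point. For small $t\ne0$ the involution $P_t$
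is close to $P$ at that point and different from it. Commuting involutions which are close
are equal, so $P_t$ crosses $P$. Under the hypothesis of Theorem \ref{algebra}(i) we
therefore have $\mathcal{L}_{\vec Y}P=0$, that is, $\vec Y=\vec Y_1+\vec Y_2$. Since $P$
determines $g$ up to a constant factor, $\phi$ is constant.

\subsection{A crossing reduction exists.}

Let $\tP$ cross $P$, and let $Q$ be the M\"obius structure of their class. For small $t$,
continuity at a crossing point shows that $P_t$ crosses $\tP$ and $\tP_t$, and that $\tP_t$
crosses $P$. All four reductions thus lie in one class, and $Q$ is adapted to $P_t$ and
$\tP_t$. This holds on the whole neighbourhood, because an adapted structure is determined by
its constant. The pull-back of $Q$ is also adapted to $P_t$ and $\tP_t$, so it equals $Q$.
Differentiating (\ref{law}) in $t$ gives
$\nabla d\phi=-\half\kappa\,\mathcal{L}_{\vec Y}(g_1-g_2)$.

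For $v\in T_1$, $w\in T_2$ put $m(v,w)=g(\nabla_w\vec Y,v)=-g(\nabla_v\vec Y,w)$. The last
equation becomes
\be
\fl\nabla d\phi|_{T_1}=-\kappa\phi g_1,\qquad\nabla d\phi|_{T_2}=\kappa\phi g_2,\qquad
\nabla d\phi(v,w)=-\kappa\,m(v,w).
\label{hess}
\ee

{\em (a) $\kappa\ne0$.} The spaces $E_i$ are finite-dimensional, and the first two equations
say that $\phi\in E_1\otimes E_2$. For $F\in E_1$ and $G\in E_2$, the vector
$F\nabla G-G\nabla F$ is a CKV with conformal factor $\kappa FG$. Subtracting a unique element
of $E_1\otimes E_2$ from $\vec Y$ makes $\phi=0$. The third equation then gives $m=0$, so the
remainder lies in $\mathcal{G}(g_1)\oplus\mathcal{G}(g_2)$.

{\em (b) $\kappa=0$.} Now $\phi=c+\phi_1+\phi_2$ with $\phi_i\in E_i$ and $\phi_i(o)=0$. Every
CKV satisfies
\[
\nabla^2_{y,z}\vec Y=R(y,\vec Y)z+d\phi(y)z+d\phi(z)y-g(y,z)\nabla\phi,
\]
and therefore
\[
(\nabla_ym)(v,w)=g(y,v)\,d\phi_2(w)-g(y,w)\,d\phi_1(v).
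\]
If $\phi_2\ne0$, choose $w$ with $d\phi_2(w)=1$. Then $m(\cdot,w)$ is a 1-form on $M_1$ with
covariant derivative $g_1$, so $s_1$ exists. Similarly $s_2$ exists if $\phi_1\ne0$.

The tensor $m-ds_1\otimes d\phi_2+d\phi_1\otimes ds_2$ is parallel. Expanding it in a basis of
the parallel 1-forms of $M_1$ shows that it equals $-\sum_jdF_j\otimes dG_j$, with
$F_j\in E_1$ and $G_j\in E_2$. Subtract the last three terms of (\ref{special}) from $\vec Y$.
The remainder has no mixed derivatives, so it is $\vec Y_1+\vec Y_2$. The three terms together
have Lie derivative of $g$ equal to $2\phi_2g_1+2\phi_1g_2$. This gives the equations for
$\vec Y_i$, and also shows that every vector (\ref{special}) is a CKV. Theorem \ref{algebra}
is proved. \qed

\section{Four-dimensional spacetimes}
\label{sec:four}

\subsection{Spacetimes with a 2+2 reduction.}

Two distinct 2+2 reductions cannot be nested. They would cross on a dense set, where the Weyl
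tensor vanishes by the proof of Lemma \ref{local}. So there is at most one.

Suppose that a reducing vector $\vec X$ crosses it, and let $Q$ be adapted to both. The
tensor $W$ is non-zero on some open set, and it annihilates $\vec X$. At each point of this
set, some $W(v,w)$ is a non-zero multiple of the area bivector of one factor. Hence $\vec X$
is tangent to the other factor there, contrary to the density of the crossing set.

So every reducing vector is nested with the 2+2 reduction. By (\ref{triple}) it is a Killing
vector of one factor. Conversely, a Killing vector of a two-dimensional factor is hypersurface
orthogonal in the product. This proves Theorem \ref{four}(i). Writing (\ref{triple}) in the
1+3 metric, with $\dim M_0=1$, gives the form of $h$ in (ii). For the converse in (ii), divide
the metric by $L^2$.

\subsection{The 1+3 reductions.}

If every family has one member, section \ref{sec:line} and Theorem \ref{algebra}(i) give
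$(A_k)$. Otherwise some family has $\dim E=3$. If $d\le1$, Theorem \ref{families} gives $(B)$.

If $d=2$, the metric near $o$ is conformal to $d\eta^2+h$, where $h$ is a Lorentzian 3-metric
with a parallel null form $du$. It can therefore be written as (\ref{pp}) \cite{CKT}, and
$H_{,xx}\not\equiv0$ since it is not conformally flat. Here $E=\spn(1,u,\eta)$, and
(\ref{wronsk}) gives (\ref{fam1}).

Any other reducing vector is orthogonal to $\partial_\eta$ and $\partial_v$, and it is a
Killing vector of (\ref{pp}) by section \ref{sec:line}. So it is $f\partial_x+k\partial_v$
with $f(o)\ne0$. Killing's equations give
\[
f=f(u),\qquad k=f_{,u}x+k_0(u),\qquad f_{,uu}x+k_{0,u}+fH_{,x}=0 .
\]
These force $H_{,xxx}=0$, so for $H_{,xxx}\not\equiv0$ we have $(C_1)$. If $H_{,xxx}\equiv0$, a
change $x\mapsto x+p(u)$, $v\mapsto v+p_{,u}x+q(u)$ makes $H=\half A(u)x^2$. The solutions are
then (\ref{fam2}). Their dual forms are $f\,dx-(f_{,u}x+c)\,du$, with exterior derivative
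$2f_{,u}\,du\wedge dx$, so all are hypersurface orthogonal. This is $(C_2)$.

The cases are disjoint. The set of reductions is finite only in $(A_k)$, and there is one
family in $(C_1)$ and two in $(C_2)$. At generic points where the Weyl tensor is non-zero, it
has Petrov type $D$ in $(B)$ and type $N$ in $(C_1)$, $(C_2)$. Theorem \ref{four} is
proved. \qed

\section{Discussion and Examples}
\label{sec:discussion}

Theorem \ref{four} says how far the entries of \cite{CKT} depend on the reducible metric
chosen, for a spacetime that is not conformally flat.

$(1)$ In $(A_k)$ there are at most three choices, and the conformal algebra is the homothety
algebra of each.

$(2)$ In $(B)$ the 2+2 metric is canonical on the dense open set where it exists, away from
any conformally flat region. The 1+3 reductions are read off from its Killing vectors.

$(3)$ In $(C_1)$ and $(C_2)$ the choices form one or two two-parameter families. They can give
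different isometry algebras, as Example 3 shows.

All the results are local. We do not claim that the bound $2n-3$ is sharp, and we have not
repeated the enumeration in \cite{CKT} of the homothety algebras of 3-spaces.

\subsubsection*{Example 1}
A vacuum Kasner metric $-dt^2+\sum_at^{2p_a}d\eta_a^2$ with distinct exponents has Petrov type
$I$. It is therefore of class $(A_3)$, and $t^{-2p_a}ds^2$, $a=1,2,3$, are its only reducible
rescalings up to constant factors. So the bound in Theorem \ref{families} is attained for
$n=4$.

\subsubsection*{Example 2}
For the Schwarzschild metric, $r^{-2}ds^2$ is the product of the unit sphere with a surface of
non-constant curvature. The spacetime is of class $(B)$. Its reducing vectors at a point are
exactly those among $\partial_t$ and the rotations that are non-null there.

\subsubsection*{Example 3}
Take (\ref{pp}) with $H=\half A(u)x^2$, and put $s=a+bu$. The reducible metric belonging to
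(\ref{fam1}) is $s^{-2}ds^2$. In the coordinates
\[
du'=s^{-2}du,\qquad x'=x/s,\qquad\eta'=\eta/s,\qquad v'=v-b(x^2+\eta^2)/(2s)
\]
it has the same form, with profile $A'=s^4A$. For $s=u$ this turns $A=u^{-4}$ into $A'=1$.
These profiles are listed separately in \cite{CKT}, with five and six Killing vectors
respectively, but they define the same conformal class.

Now take $A=u$, $a=1$ and a point $o$ with $u=u'=0$. Then $A'=u'(1-bu')^{-5}$. A homothety
between two of these germs preserves the Ricci tensor $A'du'^2$, and preserves the parallel
form $du'$ up to a constant. So it acts as $u'\mapsto\lambda u'$. The lowest order term of
$A'$ gives $\lambda^3=1$, and the two values of $b$ must then agree. Thus a single Lorentzian
conformal class can contain a continuum of pairwise non-homothetic 1+3 metrics.

\subsubsection*{Example 4}
Crossing also occurs between factors of higher dimension. For arbitrary metrics
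$\gamma_1,\gamma_2$ of any signature, let
\[
g=(dr^2+r^2\gamma_1)+(ds^2+s^2\gamma_2),\qquad r,s>0.
\]
The inversion $(r,s)\mapsto(r,s)/(r^2+s^2)$ pulls $g$ back to $\tg=(r^2+s^2)^{-2}g$. This is a
second reduction of the same type, and it crosses the first. Here $B=0$, so $\kappa=\tk=0$.
The class also contains the reduction of type $1+(n-1)$ defined by $r\partial_r+s\partial_s$.

\section*{References}
\begin{thebibliography}{99}
\bibitem{CKT} Carot J, Keane A J and Tupper B O J 2008 Conformally reducible 1+3 spacetimes
{\it Class. Quantum Grav.} {\bf 25} 055002
\bibitem{CT} Carot J and Tupper B O J 2002 {\it Class. Quantum Grav.} {\bf 19} 4141
\bibitem{CoT} Coley A A and Tupper B O J 1992 {\it J. Math. Phys.} {\bf 33} 1754
\bibitem{TNA} Tsamparlis M, Nikolopoulos D and Apostolopoulos P S 1998 Computation of the
conformal algebra of 1+3 decomposable spacetimes, arXiv:gr-qc/9810088
\bibitem{CH} Capocci M S and Hall G S 1997 {\it Grav. Cosmol.} {\bf 3} 1
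\bibitem{RVC} Ramos M P M, Vaz E G L R and Carot J 2003 Double warped space-times
{\it J. Math. Phys.} {\bf 44} 4839
\bibitem{AT} Apostolopoulos P S and Tsamparlis M 2002 The computation of the conformal Killing
vectors of an $1+(n-1)$ decomposable metric, arXiv:gr-qc/0211107
\bibitem{Tashiro} Tashiro Y 1981 {\it Proc. Japan Acad.} A {\bf 57} 38; 1985 On conformal
diffeomorphisms between product Riemannian manifolds {\it Tsukuba J. Math.} {\bf 9} 241
\bibitem{Moroianu} Moroianu A 2017 Conformally related Riemannian metrics with non-generic
holonomy, arXiv:1701.05442
\bibitem{AFGS} Angulo P, Faraco D, Guijarro L and Salo M 2018 Limiting Carleman weights and
conformally transversally anisotropic manifolds, arXiv:1811.02346
\bibitem{Wu} Wu H 1964 On the de Rham decomposition theorem {\it Illinois J. Math.} {\bf 8} 291
\bibitem{TM} Tashiro Y and Miyashita K 1967 Conformal transformations in complete product
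Riemannian manifolds {\it J. Math. Soc. Japan} {\bf 19} 328
\bibitem{BEG} Bailey T N, Eastwood M G and Gover A R 1994 Thomas's structure bundle for
conformal, projective and related structures {\it Rocky Mountain J. Math.} {\bf 24} 1191
\bibitem{BC} Burstall F E and Calderbank D M J 2010 Conformal submanifold geometry I--III,
arXiv:1006.5700
\bibitem{Leitner} Leitner F 2004 Normal conformal Killing forms, arXiv:math/0406316
\bibitem{Armstrong} Armstrong S 2005 Definite signature conformal holonomy: a complete
classification, arXiv:math/0503388
\bibitem{Kruchkovich} Kruchkovich G I 1957 On semireducible Riemannian spaces
{\it Dokl. Akad. Nauk SSSR} {\bf 115} 862
\bibitem{CE} Cunningham W H and Edmonds J 1980 A combinatorial decomposition theory
{\it Canad. J. Math.} {\bf 32} 734
\bibitem{AS} Ambrose W and Singer I M 1953 A theorem on holonomy
{\it Trans. Amer. Math. Soc.} {\bf 75} 428
\end{thebibliography}

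\end{document}
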